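# A Poincaré–Birkhoff–Witt criterion for Koszul properads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Poincaré–Birkhoff–Witt criterion of Priddy and Hoffbeck from trees to graphs of arbitrary genus. It applies, over any field, to properads whose generators form a free module over the permutations of their outputs. The inputs may have any symmetry and the relations any genus.

Graphs bring a new obstruction, which we call a twisted cycle. We prove that a properad with a Poincaré–Birkhoff–Witt basis free of twisted cycles is Koszul, that the linear independence of such a basis can be tested in weight at most three, and that the Koszul dual has a basis of the same kind. The obstruction is exact: a quadratic monomial properad is Koszul if and only if it has no twisted cycle, and this property is decidable.

---

Properads describe algebraic structures whose operations have several inputs and several outputs. Their Koszul duality is due to Vallette [Val]. For a Koszul properad it produces a minimal model, hence a deformation complex and a notion of structure up to homotopy. The difficulty lies in proving that a given properad is Koszul.

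For algebras and operads, the standard tool is the Poincaré–Birkhoff–Witt (PBW) criterion of Priddy [Pri] and Hoffbeck [Hof], which Dotsenko and Khoroshkin [DK] developed into a theory of Gröbner bases. No counterpart has been available for properads (see [Kh1, §1.2]), although an approach by rewriting was proposed by Mimram, Vallette and Yalin [Mim]. Gröbner bases exist for dioperads [Kh2], but they only see trees, and the passage from dioperads to properads is not exact [MeV].

The known methods are Kontsevich's ½-props [MaV], Vallette's replacement rules [Val], Leray's reduction of protoperads to algebras [Ler], and Khoroshkin's homological condition for properads whose relations are trees [Kh1]. The Frobenius properad needed an argument of its own [CMW].

Two things go wrong when trees are replaced by graphs.

First, the inputs of a vertex can no longer be ordered in a way which is stable under substitution. We order them by a rule which reads the graph from the top. A substitution may disturb the orders below it, but never those above it, and this triangularity is enough to construct bases.

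Second, quadratic monomial properads need not be Koszul. In the Hasse diagram of a graph, reverse the edges which carry a leading term of a relation. We call a directed cycle of the resulting diagram a *twisted cycle*. Our PBW bases satisfy analogues of Hoffbeck's two conditions, and are also required to have no twisted cycle.

Call a collection of generators *output-free* if it is a free module over the permutations of the outputs. For quadratic properads with output-free generators, over any field, we prove the following.

1. A properad with a PBW basis is Koszul (Theorem 3.6).
2. Given the other conditions, the linear independence of the basis follows from its independence in weights 2 and 3 (Theorem 3.7).
3. The Koszul dual has an explicit PBW basis (Theorem 5.2).
4. A monomial properad is Koszul if and only if it has no twisted cycle, and this can be read off a finite directed graph (Theorem 6.3). In characteristic zero, this last statement needs no freeness.

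Several ingredients come from elsewhere. The polytope which we attach to a graph is a version of the order polytope [Sta], and we use it through the visibility argument of Bruggesser and Mani [BM]. Letting an order depend on what has already been read is the idea of chain-lexicographic shellability [BW]. The proof of the second statement adapts an argument for filtered algebras [PP, Chapter 4].

Sections 1 and 2 recall the bar construction and relate it to polytopes. Section 3 states the criterion and section 4 proves it. Section 5 treats the dual, section 6 monomial properads, and section 7 examples and counterexamples.

**Conventions.** The ground field $\mathbb K$ is arbitrary. Vector spaces are graded, the Koszul sign rule applies, and $\mathsf s$ denotes the suspension. Properads have zero differential and a finite-dimensional space of generators. Every operation has at least one input and one output.

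**Remark.** Every operad has output-free generators. By turning graphs upside down, our results also hold for input-free generators. Some such hypothesis is needed in a theory which, like Hoffbeck's, forgets the symmetries of the inputs: in characteristic zero, $\dim(N\otimes_{\Sigma_m}M)$ depends only on $\dim N$ exactly when $M$ is free. The generators of Lie bialgebras, of commutative Frobenius algebras and of quadratic Poisson structures are free on neither side. Our criterion does not apply to these properads directly, so it does not subsume the results quoted above.

## 1. Bar construction and Koszul duality for properads

We follow [Val].

**1.1. Graphs and free properads.** A $\Sigma$-bimodule $M$ assigns a vector space $M(O,I)$ to each pair of nonempty finite sets, functorially in bijections. We write $M(m,n)$ for the component with $m$ outputs and $n$ inputs.

A *graph* is finite, connected, directed from top to bottom, and has no directed cycle. Parallel edges are allowed. Its input legs are labelled by a set $I$ and its output legs by a set $O$. Legs count as edges, and isomorphisms preserve their labels. Set
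$$\Gamma(M)=\bigotimes_{v}M(\mathrm{Out}(v),\mathrm{In}(v)),\qquad F(M)(O,I)=\bigoplus_{[\Gamma]}\Gamma(M)_{\mathrm{Aut}\,\Gamma},$$
where the sum runs over isomorphism classes of graphs. This is the free properad. Its *weight* is the number of vertices, and $F(M)_{(r)}$ denotes the part of weight $r$.

**1.2. Quadratic properads.** A quadratic properad is a quotient $\mathcal P=F(M)/(R)$, where $R\subset F(M)_{(2)}$ is a sub-bimodule. The two vertices of a relation may be joined by any number of edges, and this number may vary from term to term. The ideal $(R)$ is spanned by the graphs with one vertex decorated by $R$ and the others by $M$. We write $\overline{\mathcal P}$ for the part of positive weight.

**1.3. Bar construction.** As a bimodule, $B(\mathcal P)=F(\mathsf s\overline{\mathcal P})$. Its differential $\delta$ is a signed sum over the pairs of adjacent vertices whose merging creates no directed cycle. Each term composes the two vertices along all the edges between them.

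We write $B_d(\mathcal P)_{(r)}$ for the part with $d$ vertices and total weight $r$. The word *degree* will always refer to $d$.

**1.4. Koszul properads.** The properad $\mathcal P$ is *Koszul* if $H_d(B(\mathcal P))_{(r)}=0$ for $d\neq r$. We set
$$K(\mathcal P)_{(r)}=\ker\big(\delta:B_r(\mathcal P)_{(r)}\to B_{r-1}(\mathcal P)_{(r)}\big).$$
In characteristic zero this is Vallette's notion, and it means that the cobar construction of $K(\mathcal P)$ resolves $\mathcal P$.

## 2. The language of graphs

This section contains the topological part of the argument.

**2.1. Blocks, links and cuttings.** A *block* of a graph $\Gamma$ is a connected set of vertices such that no directed path leaves it and comes back. We regard it as a graph, keeping all edges between its vertices. A *link* is a block with two vertices, an upper one and a lower one. The links are the edges of the Hasse diagram of the poset of vertices. A pair of vertices of a block is a link of that block if and only if it is a link of $\Gamma$.

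A *cutting* is a partition $\pi$ of the vertices into connected parts such that the contracted graph $\Gamma/\pi$ has no directed cycle. Its parts are blocks.

**2.2. The complex of cuttings.** A graph whose vertices are decorated by graphs is the same as a large graph with a cutting. Hence
$$B(F(M))=\bigoplus_{[\Gamma]}\big(C(\Gamma)\otimes\Gamma(M)\big)_{\mathrm{Aut}\,\Gamma}.$$
Here $C(\Gamma)$ has the cuttings as a basis, the degree being the number of parts. The differential of $\pi$ is a signed sum of all cuttings obtained by merging two parts of $\pi$.

Suppose that $\Gamma$ has $r\geq2$ vertices. Consider the real functions $h$ on the vertices, modulo constants, such that $h(u)\geq h(v)$ for each edge from $u$ to $v$. They form a polyhedral cone $D(\Gamma)$, which contains no line because $\Gamma$ is connected. Let $\Pi(\Gamma)$ be a polytope which is a cross-section of this cone.

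**2.3. Lemma.** *The faces of $\Pi(\Gamma)$ of dimension $d-2$ correspond to the cuttings with $d$ parts, and the facets correspond to the links. The face of $\pi$ lies in the facet of a link if and only if this link lies in a part of $\pi$. The complex $C(\Gamma)$ is isomorphic to the augmented cellular chain complex of $\Pi(\Gamma)$, shifted by two.*

*Proof.* For $h\in D(\Gamma)$, keep the edges on which $h$ is constant. The components of the resulting subgraph form a cutting, since $h$ decreases strictly along the other edges. Every cutting $\pi$ arises in this way, from a strictly decreasing function on $\Gamma/\pi$.

A face of a cone is determined by the inequalities which are equalities on it. So faces correspond to cuttings, and the face of $\pi$ consists of the functions in $D(\Gamma)$ which are constant on each part. This gives the dimensions and the inclusions.

The coefficients of $\delta$ are $\pm1$ on incident faces and zero elsewhere, and $\delta^2=0$ over $\mathbb Z$. On a regular cell complex, every such system of incidence numbers comes from a choice of orientations. ∎

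**2.4. Twisted cycles.** Let $S$ be a set of links of $\Gamma$. Orient the links of $S$ upwards and all other links downwards. A *twisted cycle* of $(\Gamma,S)$ is a directed cycle for this orientation.

The cuttings in which some part contains a link of $S$ span a subcomplex of $C(\Gamma)$. Let $C(\Gamma,S)$ be the quotient.

**2.5. Proposition.** *Let $\Gamma$ have $r$ vertices.*

*(a) If $S$ contains every link, then $C(\Gamma,S)$ is one-dimensional, in degree $r$.*

*(b) If $S$ omits a link and $(\Gamma,S)$ has no twisted cycle, then $C(\Gamma,S)$ is acyclic.*

*Proof.* Part (a) is clear for $r=1$. For $r\geq 2$ it holds because each proper face lies in a facet.

If $S$ is empty, (b) says that a nonempty polytope has no reduced homology. Suppose that $S$ is nonempty. By Lemma 2.3, $C(\Gamma,S)$ computes the homology of $\Pi(\Gamma)$ relative to the union of the facets in $S$. We show that this union is contractible.

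For a link $H$ with upper vertex $u$ and lower vertex $v$, put $\ell_H(h)=h(u)-h(v)$. The inequalities $\ell_H\geq0$ define the cone $D=D(\Gamma)$. As there is no twisted cycle, some function $p$ on the vertices decreases strictly along the orientation of 2.4. Thus $\ell_H(p)<0$ for $H\in S$, and $\ell_H(p)>0$ for $H\notin S$. For $h\in D\setminus\{0\}$ define
$$\tau(h)=\min_{H\in S}\frac{\ell_H(h)}{|\ell_H(p)|},\qquad h_t=h+t\,\tau(h)\,p\quad(0\leq t\leq1).$$
The point $h_t$ lies in $D$. It is not zero, because a negative multiple of $p$ violates the inequality of any link outside $S$. The point $h_1$ lies on a facet in $S$, and $h_t=h$ if $h$ already lies on such a facet.

Hence the convex set $D\setminus\{0\}$ deformation retracts onto the union of these facets, with the origin removed. That union is therefore contractible, and so is its cross-section. ∎

## 3. The Poincaré–Birkhoff–Witt criterion

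In sections 3 to 5, the bimodule $M$ is output-free: each $M(m,n)$ is a free graded $\mathbb K[\Sigma_m]$-module.

**3.1. Monomials and names.** Choose a homogeneous $\mathbb K[\Sigma_m]$-basis $B^M(m,n)$ of each $M(m,n)$. For each $x\in B^M(m,n)$, choose also a map $\rho_x:\{1,\dots,m\}\to\{1,\dots,n\}$. Unless stated otherwise, $\rho_x$ is constant with value $1$.

Let $\Gamma$ be a graph with totally ordered input legs. A *monomial* $\alpha$ on $\Gamma$ consists, at each vertex $v$, of an element $x_v\in B^M$ of the right arity and a numbering of the outputs of $v$.

The order of the inputs of $v$ is not part of the data. We compute it by giving each edge a *name*, which is a word in the positive integers, proceeding from top to bottom.

- The $i$-th input leg has name $(i)$.
- Once the inputs of $v$ are named, list them as $e_1<\dots<e_n$ in the lexicographic order of their names. The $j$-th output of $v$ receives the name of $e_{\rho_{x_v}(j)}$ followed by the letter $j$.

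A name $(i,j_1,\dots,j_k)$ is an itinerary leading to the named edge: enter by the leg $i$, then leave the successive vertices by their outputs $j_1,\dots,j_k$. So distinct edges have distinct names, and a monomial has no automorphism except the identity. If the name of $e$ is a prefix of the name of $f$, then a directed path begins with $e$ and ends with $f$.

The inputs and outputs of $v$ being now ordered, $x_v$ defines an element $\alpha_v\in M(\mathrm{Out}(v),\mathrm{In}(v))$. We identify $\alpha$ with the tensor $\bigotimes_v\alpha_v\in\Gamma(M)$. To fix its sign, we list the vertices by the names of their first inputs.

For a block $H$, the *restriction* $\alpha|_H$ is the monomial on $H$ with the same data at each vertex, the input legs of $H$ being ordered by their names in $\alpha$. This order depends only on the vertices above $H$.

**3.2. Observation.** *Let $V_1,\dots,V_k$ be vector spaces. Choose successively $b_1,\dots,b_k$, with $b_j$ taken in a basis of $V_j$ which may depend on $b_1,\dots,b_{j-1}$. The tensors $b_1\otimes\dots\otimes b_k$ so obtained form a basis of $V_1\otimes\dots\otimes V_k$.*

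This follows by induction from the decomposition $\bigoplus_{b_1}b_1\otimes V_2\otimes\dots\otimes V_k$.

**3.3. Lemma.** *(a) The monomials on $\Gamma$ form a basis of $\Gamma(M)$. Their isomorphism classes, for all $\Gamma$, form a basis of $F(M)$.*

*(b) Let $H$ be a block of a monomial $\alpha$. No input leg of $H$ has a name which is a prefix of the name of another. The names in $\alpha$ and the names in $\alpha|_H$ order the edges of $H$ in the same way. In particular, $\alpha|_H=\pm\bigotimes_{v\in H}\alpha_v$, and restriction is transitive.*

*Proof.* (a) For any order on $\mathrm{In}(v)$, the choices of $x_v$ and of a numbering of the outputs give a basis of $M(\mathrm{Out}(v),\mathrm{In}(v))$. Apply Observation 3.2 to the vertices, listed from top to bottom. The group $\mathrm{Aut}\,\Gamma$ permutes the resulting basis freely, which gives the second assertion.

(b) A prefix relation between two input legs of $H$ would give a directed path which enters $H$, leaves it and enters again. This is impossible for a block.

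Let $w_1<\dots<w_n$ be the names in $\alpha$ of the input legs of $H$. Since none is a prefix of another, the substitution $(i,j_1,\dots,j_k)\mapsto w_i\,j_1\cdots j_k$ preserves the lexicographic order. By induction from the top of $H$, it sends the name of each edge in $\alpha|_H$ to its name in $\alpha$. ∎

**3.4. Substitution and orders.** Let $H$ be a link of $\alpha$, and let $\beta$ be a two-vertex monomial with the same legs as $\alpha|_H$. Replace the factor $\alpha|_H$ by $\beta$ and keep the other factors $\alpha_v$. This gives a tensor $\alpha[\beta]\in\Gamma'(M)$ on a new graph $\Gamma'$.

The tensor $\alpha[\beta]$ need not be a monomial, because the inputs of the vertices below $H$ may be reordered. We say that a monomial *occurs* in $\alpha[\beta]$ if its coefficient in the basis of $\Gamma'(M)$ is nonzero.

Fix a partial order on each of the finite sets of monomials with given legs and weight, taken up to isomorphism. For two-vertex monomials $\beta$ and $\gamma$ with the same legs, write $\beta\gg\gamma$ if the following holds: whenever $\alpha|_H=\gamma$ for a link $H$ of a monomial $\alpha$, every monomial occurring in $\alpha[\beta]$ is strictly larger than $\alpha$.

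**3.5. Poincaré–Birkhoff–Witt basis.** Let $\mathcal P=F(M)/(R)$ be quadratic. Let $B^{\mathcal P}$ be a set of monomials which is stable under permutations of the output legs and contains all monomials of weight at most one. A link $H$ of a monomial $\alpha$ is *admissible* if $\alpha|_H\in B^{\mathcal P}$. We write $S(\alpha)$ for the set of non-admissible links and $\Gamma_\alpha$ for the graph of $\alpha$.

The set $B^{\mathcal P}$ is a *PBW basis* if it represents a basis of $\mathcal P$ and satisfies the following conditions.

1. Each two-vertex monomial $\gamma\notin B^{\mathcal P}$ is congruent modulo $R$ to a sum $\sum_\beta c_{\gamma\beta}\,\beta$, taken over monomials $\beta\in B^{\mathcal P}$ with $\beta\gg\gamma$.
2. A monomial belongs to $B^{\mathcal P}$ exactly when all its links are admissible.
3. For every monomial $\alpha$, the pair $(\Gamma_\alpha,S(\alpha))$ has no twisted cycle.

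**3.6. Theorem.** *A properad with a PBW basis is Koszul.*

**3.7. Theorem.** *Suppose that $B^{\mathcal P}$ satisfies conditions 1, 2 and 3, and that its elements of weights 2 and 3 are linearly independent in $\mathcal P$. Then $B^{\mathcal P}$ is a PBW basis.*

Both theorems are proved in section 4. We first give two tests for condition 3.

**3.8. Proposition.** *Condition 3 holds in each of the following situations.*

*(a) The vertices of each monomial have levels in a totally ordered set. From the upper to the lower vertex, the level increases weakly along admissible links and decreases weakly along the other links. Within each level, either all links are admissible, or all vertices have one output, or all vertices have one input.*

*(b) All the maps $\rho_x$ have constant value $1$. Each two-vertex monomial outside $B^{\mathcal P}$ has a single internal edge, and its first two input legs (or its only input leg) enter the upper vertex.*

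*Proof.* Consider a twisted cycle without repeated vertices.

(a) The level increases weakly along the cycle, so it is constant. Since the graph has no directed cycle, the twisted cycle has both upward and downward steps. It therefore contains a non-admissible link, a vertex with two outputs and a vertex with two inputs. This contradicts the hypothesis.

(b) Give each vertex the name of its first input, and call the source of that input its father. By hypothesis, each upward step goes from a vertex to its father.

Let $w$ be the longest common prefix of the names of the vertices of the cycle. Along a step which avoids the vertex named $w$, the letter following $w$ cannot increase. By the maximality of $w$, the cycle therefore contains a vertex $z$ named $w$, and $z$ lies above all its other vertices.

The links between a vertex and its father form a forest, so the cycle also uses some other link, necessarily downwards. After the last such step before $z$, the cycle climbs from a vertex $v_0$ through its successive fathers $v_1,\dots,v_k=z$, along non-admissible links. The vertex $v_0$ has an input, other than its first, whose name begins with $w$.

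Suppose that $v_i$ has such an input $f$. Then $f$ is an input leg of the link $\{v_{i+1},v_i\}$. The second input leg of this link enters $v_{i+1}$. Its name lies between those of $v_{i+1}$ and $f$, so it begins with $w$ too. By induction, $z$ has an input, other than its first, whose name begins with $w$. This contradicts Lemma 3.3(b). ∎

## 4. Proof of the Poincaré–Birkhoff–Witt criterion

As in [Pri] and [Hof], we filter the bar construction by monomials. The graded pieces will be the complexes of 2.4.

**4.1. A basis of $B(\mathcal P)$.** By 2.2 and Lemma 3.3, the pairs $(\alpha,\pi)$, formed by a monomial and a cutting of its graph, give a basis of $B(F(M))$. Call such a pair *normal* if no part of $\pi$ contains a link of $S(\alpha)$. By condition 2 and Lemma 3.3(b), this means that $\alpha|_H\in B^{\mathcal P}$ for each part $H$.

We claim that the normal pairs represent a basis of $B(\mathcal P)$. Fix a graph $G$ and list its vertices $v_1,\dots,v_d$ from top to bottom. A normal pair with an identification $\Gamma_\alpha/\pi\cong G$ is the same as a sequence $\alpha_1,\dots,\alpha_d$ of elements of $B^{\mathcal P}$ of positive weight. Here $\alpha_j$ has the legs of $v_j$, and its inputs are ordered by the names which $\alpha_1,\dots,\alpha_{j-1}$ give them.

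Whatever this order is, the possible $\alpha_j$ form a basis of $\overline{\mathcal P}(\mathrm{Out}(v_j),\mathrm{In}(v_j))$. By Observation 3.2, these sequences give a basis of $G(\mathsf s\overline{\mathcal P})$. As monomials have no automorphisms, $\mathrm{Aut}\,G$ permutes this basis freely, up to signs. The claim follows by passing to coinvariants.

**4.2. Filtration of $B(\mathcal P)$.** Fix the legs and the weight $r$, and refine the order on monomials to a total order.

Suppose that $(\alpha,\pi)$ is not normal. Choose a link $H\in S(\alpha)$ inside a part, and put $\gamma=\alpha|_H$. Condition 1 gives the equality
$$(\alpha,\pi)=\sum_\beta\pm\,c_{\gamma\beta}\,(\alpha[\beta],\pi)\quad\text{in }B(\mathcal P),$$
where $\pi$ also denotes the induced cutting of each new graph. The right-hand side is a combination of pairs whose monomials are strictly larger than $\alpha$. By descending induction, $(\alpha,\pi)$ is a combination of *normal* pairs whose monomials are strictly larger than $\alpha$.

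Let $F_\alpha$ be the span of the normal pairs $(\alpha',\pi)$ with $\alpha'\geq\alpha$, and define $F_{>\alpha}$ similarly. The differential of a pair $(\alpha,\pi)$ is a sum of pairs with the same monomial. By the previous paragraph, those which are not normal lie in $F_{>\alpha}$. Hence the $F_\alpha$ form a finite filtration by subcomplexes, and
$$F_\alpha/F_{>\alpha}\cong C(\Gamma_\alpha,S(\alpha)).$$

**4.3. Proof of Theorem 3.6.** By condition 3 and Proposition 2.5, the complex $F_\alpha/F_{>\alpha}$ is acyclic if $\alpha$ has an admissible link. Otherwise it is one-dimensional, in degree $r$. The long exact sequences show that each $F_\alpha$ has its homology in degree $r$. In particular, this holds for $B(\mathcal P)_{(r)}$. ∎

**4.4. Proof of Theorem 3.7.** The rewriting argument of 4.2 shows that $B^{\mathcal P}$ spans $\mathcal P$. Let $r\geq4$, and assume that $B^{\mathcal P}$ is a basis in weights less than $r$. Fix the legs, and let $N$ be the number of elements of $B^{\mathcal P}$ of weight $r$. It is enough to prove that $\dim\mathcal P_{(r)}\geq N$.

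Let $B'$ be the quotient of $B(\mathcal P)_{(r)}$ by its part of degree one. The vertices of its graphs have weight less than $r$, so 4.1 and 4.2 apply to $B'$. Its graded pieces are the complexes $C(\Gamma_\alpha,S(\alpha))$ with the part of degree one removed.

If $\alpha\in B^{\mathcal P}$, this piece is the unaugmented chain complex of a polytope, and its homology is $\mathbb K$ in degree $2$. If $\alpha\notin B^{\mathcal P}$, nothing has been removed, and the homology lies in degree $r$ by Proposition 2.5. As $r\geq4$, no graded piece has homology in degree $1$ or $3$. Therefore the space
$$H_2(B')=\operatorname{Coker}\big(B_3(\mathcal P)_{(r)}\to B_2(\mathcal P)_{(r)}\big)$$
has dimension $N$.

On the other hand, $B(F(M))_{(r)}$ is a direct sum of acyclic complexes $C(\Gamma_\alpha)$. So $\delta$ identifies the analogous cokernel for $F(M)$ with $F(M)_{(r)}$, and we obtain a surjection $F(M)_{(r)}\to H_2(B')$.

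This surjection kills the ideal $(R)$. Indeed, take a graph with $r-1$ vertices, one decorated by $R$ and the others by $M$. Any cutting of it into two parts gives a preimage under $\delta$ in $B_2(F(M))$, and this preimage vanishes in $B_2(\mathcal P)$. Thus $\mathcal P_{(r)}$ surjects onto a space of dimension $N$. ∎

**4.5. Remark.** Given independence in weight 2, independence in weight 3 is a confluence check. By Observation 3.2, the ideal $(R)$ is spanned by the differences $\alpha-\sum_\beta c_{\gamma\beta}\,\alpha[\beta]$. A graph with three vertices has two links. By Bergman's argument [Ber], it suffices to consider the three-vertex monomials in which both links are non-admissible, and to check that the two rewritings can be reduced to a common value.

## 5. The dual of a Poincaré–Birkhoff–Witt properad

**5.1. Dual monomials.** The linear dual $\mathsf s^{-1}M^\#$ of $\mathsf sM$ is output-free. We give it the dual basis and the same maps $\rho_x$. Each monomial $\alpha$ then has a counterpart $\alpha^\#$.

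Pair $F(\mathsf s^{-1}M^\#)$ with $F(\mathsf sM)$ by multiplying the pairings at the vertices and summing over the isomorphisms between the two graphs. If two monomials on the same graph differ, consider a highest vertex at which they do. Its inputs are ordered in the same way in both, so the pairing at this vertex vanishes. As monomials have no automorphisms, the $\alpha^\#$ and the $\alpha$ are dual bases, up to signs.

The Koszul dual properad is $\mathcal P^!=F(\mathsf s^{-1}M^\#)/(R^\perp)$, where $R^\perp$ is the orthogonal of $\mathsf s^2R$.

**5.2. Theorem.** *Let $B^{\mathcal P}$ be a PBW basis of $\mathcal P$. The monomials $\alpha^\#$ such that $\alpha$ has no admissible link form a PBW basis of $\mathcal P^!$, for the opposite order.*

*Proof.* By 4.1, automorphism groups of graphs act freely on bases. The dual of $B_{r-1}(\mathcal P)_{(r)}$ is therefore spanned by graphs with one vertex decorated by the dual of $\mathcal P_{(2)}$, which is $R^\perp$ up to a shift, and the others by $\mathsf s^{-1}M^\#$. The transpose of $\delta$ expands this vertex, so its image is $(R^\perp)_{(r)}$. Hence $\mathcal P^!_{(r)}$ is the dual of $K(\mathcal P)_{(r)}$.

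By 4.3, the maps $H_r(F_\alpha)\to H_r(F_\alpha/F_{>\alpha})$ are onto. So $K(\mathcal P)_{(r)}$ has a basis of the form
$$\alpha+(\text{larger monomials}),$$
where $\alpha$ runs over the monomials with no admissible link. The corresponding $\alpha^\#$ pair with this basis through an invertible triangular matrix, so they form a basis of $\mathcal P^!_{(r)}$.

Condition 2 holds by construction. Replacing $S(\alpha)$ by its complement reverses all the orientations of 2.4, so condition 3 is preserved.

It remains to prove condition 1. The space $R^\perp$ is spanned by the elements $\beta^\#+\sum_\gamma\pm c_{\gamma\beta}\,\gamma^\#$, for $\beta\in B^{\mathcal P}$ of weight two. Suppose that $c_{\gamma\beta}\neq0$, that $\alpha'$ has a link with restriction $\beta$, and that $\alpha^\#$ occurs in $\alpha'^\#[\gamma^\#]$. We must show that $\alpha<\alpha'$.

Let $H$ be the substituted link in the graph of $\alpha$. The coefficient of $\alpha^\#$ is
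$$\pm\langle\gamma^\#,\alpha|_H\rangle\prod_{v\notin H}\langle\alpha'^\#_v,\alpha_v\rangle\neq0.$$
By induction from the top, $\alpha$ and $\alpha'$ agree at the vertices above $H$. They thus order the inputs of $H$ in the same way, and the first factor forces $\alpha|_H=\gamma$. The remaining product is, up to sign, the coefficient of $\alpha'$ in $\alpha[\beta]$. So $\alpha'$ occurs in $\alpha[\beta]$, and $\beta\gg\gamma$ gives $\alpha'>\alpha$. ∎

## 6. Case of monomial properads

Quadratic monomial algebras and operads are always Koszul. We now show that condition 3 is exactly what this statement lacks for properads.

**6.1. Patterns.** Let $X$ be a finite set of homogeneous generators, on which the permutations of the inputs and of the outputs act, and let $M=\mathbb KX$. We assume that $\mathbb K$ has characteristic zero, or that the permutations of the outputs act freely on $X$.

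A *pattern* is a graph with vertices decorated by $X$. Choose a set of two-vertex patterns, called *forbidden*, which is stable under relabelling of the legs. The other two-vertex patterns are *allowed*. Let $R$ be the span of the forbidden patterns. We call $\mathcal P=F(M)/(R)$ a *quadratic monomial properad*. For a pattern $\alpha$, let $S(\alpha)$ be its set of forbidden links.

**6.2. The transition graph.** Give each two-vertex pattern a tail and a head. The tail is the upper vertex if the pattern is allowed, and the lower vertex if it is forbidden.

The *transition graph* $\mathcal T$ is a finite directed graph. Its nodes are the two-vertex patterns, up to isomorphism and relabelling of the legs. There is an arrow from $\gamma$ to $\gamma'$ if the head of $\gamma$ can be identified with the tail of $\gamma'$, as decorated vertices, so that no half-edge belongs to an internal edge of both patterns.

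**6.3. Theorem.** *For a quadratic monomial properad $\mathcal P$, the following are equivalent.*

*(i) The properad $\mathcal P$ is Koszul.*

*(ii) No pattern has a twisted cycle.*

*(iii) No closed directed walk in $\mathcal T$ visits both an allowed node and a forbidden node.*

*If a closed walk visits $p\geq1$ allowed nodes and $q\geq1$ forbidden nodes, counted with multiplicity, then*
$$H_{kq+1}(B(\mathcal P))_{(kp+kq)}\neq0\qquad\text{for every }k\geq2.$$

*Proof.* The ideal $(R)$ is spanned by the patterns which have a forbidden link. By 2.2,
$$B(\mathcal P)=\bigoplus_{[\alpha]}\big(C(\Gamma_\alpha,S(\alpha))\otimes\mathbb K\alpha\big)_{\mathrm{Aut}\,\alpha}.$$
Taking coinvariants is exact here, since either the characteristic is zero or $\mathrm{Aut}\,\alpha$ is trivial. So (ii) implies (i), by Proposition 2.5.

The successive links of a twisted cycle without repeated vertices form a closed walk in $\mathcal T$. This walk visits nodes of both kinds, because a pattern has no directed cycle. So (iii) implies (ii).

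As $kq+1<kp+kq$, the last assertion shows that (i) implies (iii). To prove it, run $k$ times through the walk and glue the successive two-vertex patterns. Turn the unused half-edges into legs with distinct labels. We obtain a necklace $\alpha$ with $kp$ downward steps and $kq$ upward steps.

Both numbers are at least two. Hence $\alpha$ has no directed cycle, and no directed path joins two consecutive vertices the long way round. So $\alpha$ is a pattern whose links are exactly the steps, and $S(\alpha)$ is the set of upward steps.

In the coordinates $\ell_H$, the cone $D(\Gamma_\alpha)$ is given by
$$\ell_H\geq0,\qquad\sum_{H\notin S(\alpha)}\ell_H=\sum_{H\in S(\alpha)}\ell_H.$$
Thus $\Pi(\Gamma_\alpha)$ is a product of simplices $\sigma^{kp-1}\times\sigma^{kq-1}$, and the union of its forbidden facets is $\sigma^{kp-1}\times\partial\sigma^{kq-1}$. The relative homology is $\mathbb K$ in dimension $kq-1$, that is, in degree $kq+1$.

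The necklace has at least two local maxima and two local minima, and each of them carries a leg. An automorphism fixes these four vertices of the cycle, hence all its vertices. It therefore acts trivially on the summand of $\alpha$, and the class survives in the coinvariants. ∎

Condition (iii) asks that no strongly connected component of $\mathcal T$ contain nodes of both kinds. The Koszul property of these properads is therefore decidable, and it does not depend on the field, under the assumption of 6.1.

## 7. Examples

In this section generators have homological degree zero, and $\mathbb K$ is arbitrary. When we order monomials by a list of criteria, each criterion is used only to break the ties left by the previous ones.

**7.1. Algebras and operads.** Suppose that each generator has one output. Graphs are then trees, and names order the inputs of a vertex by their smallest leaves. Our monomials are those of [Hof], and Hoffbeck's conditions imply conditions 1 and 2. Condition 3 is empty. For finitely generated algebras and operads, Theorems 3.6 and 5.2 give back the theorems of Priddy and Hoffbeck, and Theorem 3.7 gives back the quadratic case of the diamond lemma of [DK].

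**7.2. Infinitesimal bialgebras.** Take a product $\mu$ and a coproduct $\Delta$ without symmetry, with relations
$$\mu(\mu\otimes1)=\mu(1\otimes\mu),\qquad(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta,$$
$$\Delta\mu=(\mu\otimes1)(1\otimes\Delta)+(1\otimes\mu)(\Delta\otimes1).$$
The left-hand sides are declared non-admissible. A monomial is larger if it has:

- fewer directed paths from an input leg to an output leg;
- a smaller sum, over the vertices $v$, of the size of the maximal tree of vertices of the same type attached on the left of $v$.

The third relation lowers the first number. The other two preserve it and lower the second, so condition 1 holds. Proposition 3.8(a) applies, with level $0$ for $\Delta$ and level $1$ for $\mu$.

In weight 3 there are the two associativity pentagons, the monomial $\Delta\mu(\mu\otimes1)$, and its image upside down. Writing $\Delta a=a'\otimes a''$, both rewritings of $\Delta((ab)c)$ give
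$$abc'\otimes c''+ab'\otimes b''c+a'\otimes a''bc.$$
The properad is therefore Koszul over every field. In characteristic zero this is due to Vallette [Val].

**7.3. Algebras with a Leibniz cobracket.** Let $\mathcal O$ be a PBW operad generated in arities at least two, such as $\mathcal Com$ or $\mathcal Lie$. Add a coproduct $\Delta$ without symmetry. Impose, for each generator $x$ of $\mathcal O$, the relations
$$(1\otimes\Delta)\Delta=(1-(23))(\Delta\otimes1)\Delta,\qquad\Delta\,x(a_1,\dots,a_n)=\sum_ix(a_1,\dots,a_i',\dots,a_n)\otimes a_i''.$$
The first relation exchanges two outputs, so here rewriting does reorder the inputs of the vertices below it.

The non-admissible links are the left-hand sides and those of $\mathcal O$. Give a tree of coproducts a value, equal to $1$ for a leaf and to $a(1+b)$ if its left and right subtrees have values $a$ and $b$. A monomial is larger if it has:

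- fewer directed paths from an input leg to an output leg;
- a larger product of the values of its maximal trees of coproducts;
- larger maximal $\mathcal O$-trees, the rest of the monomial being the same.

The second relation lowers the number of paths. The first preserves it and raises the product of values, since $a(1+b+bc)<a(1+b)(1+c)$. Neither number is affected by a reordering of inputs, so condition 1 holds. Proposition 3.8(a) applies as in 7.2.

We check confluence. It holds for $\mathcal O$, and for the Leibniz relation alone because left combs form a basis of the Leibniz operad. Applying $\Delta$ to a relation of $\mathcal O$ gives a sum of instances of that relation. Finally, in $(\Delta\otimes1)\Delta\,x$, the terms in which the two coproducts act on different arguments are symmetric in the last two outputs, so $1-(23)$ kills them. The remaining terms give the Leibniz relation on each argument. Hence this properad is Koszul.

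**7.4. Algebras with an infinitesimal braiding and twist.** Let $\mathcal O$ be a PBW operad. Add a unary generator $\theta$ and a generator $t$ with two inputs and two outputs, invariant under the simultaneous exchange of its inputs and of its outputs. Write $\theta_i$ and $t_{ij}$ for their copies on given strands. Impose, for each $n$-ary generator $x$ of $\mathcal O$, the relations
$$[t_{12},t_{13}+t_{23}]=0,\qquad[\theta_1,t_{12}]=0,$$
$$t\circ(x\otimes1)=(x\otimes1)\circ\sum_{i\leq n}t_{i,n+1},\qquad\theta\circ x=x\circ\Big(\sum_i\theta_i+\sum_{i<j}t_{ij}\Big).$$
The last relation mixes graphs of genus zero and genus one.

Let $\rho_t$ be the identity, so that names follow strands. The first letter of a name is then the smallest input leg which has merged into that strand, and we call it the label. Give level $0$ to $\theta$, level $\infty$ to the generators of $\mathcal O$, and to $t$ the larger of its two labels. A link is non-admissible if its upper vertex has the higher level, or if it is non-admissible in $\mathcal O$. Proposition 3.8(a) gives condition 3.

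For $i,j<k$, a non-admissible link between two vertices $t$ is rewritten by
$$t_{ij}\circ t_{ik}=t_{ik}\circ t_{ij}+[t_{ik},t_{jk}].$$
No rewriting changes a label outside its link. Erasing the vertices $t$ and $\theta$ from a monomial leaves an $\mathcal O$-forest, on whose edges the erased vertices sit. A monomial is larger if it has:

1. fewer vertices $\theta$;
2. a larger sum of the levels of the vertices $t$;
3. a smaller sum, over the inputs of the vertices $t$ and $\theta$, of the number of vertices of the forest above that input;
4. fewer pairs of vertices on a common edge of the forest with the higher level on top, counted edge by edge;
5. a larger forest, for the order of $\mathcal O$.

Moving $t$ or $\theta$ above $x$ improves one of the first three criteria without worsening an earlier one. The commutator term improves the second, and an exchange of two adjacent vertices improves the fourth. The relations of $\mathcal O$ affect only the fifth. So condition 1 holds.

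For independence, let $U_n$ be the enveloping algebra of the Drinfeld–Kohno Lie algebra on $n$ strands, with central elements $\theta_i$ adjoined. This Lie algebra is an iterated semidirect product of free Lie algebras (see [Fre, Chapter 10]). Hence the words sorted by level, with the $\theta_i$ commuting, form a basis of $U_n$.

The sums in the last two relations define the usual cabling morphisms between the $U_n$. With these, the formal composites of an element of $U_n$ followed by a forest of operations of $\mathcal O$ form a prop satisfying our relations. Distinct monomials with only admissible links go to distinct basis elements of this prop. They thus form a PBW basis, and the properad is Koszul.

**7.5. Relations between full composites.** Let $A$ be a quadratic quotient of the path algebra of a finite quiver, with a quadratic Gröbner basis. Suppose that the vertices of the quiver are distinct positive integers. Regard an arrow from $n$ to $m$ as an operation $V^{\otimes n}\to V^{\otimes m}$ without symmetry, and impose the relations of $A$ on the composites of these maps.

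The non-admissible links are the leading terms of $A$. Order monomials by the words along their maximal chains of such composites. The confluence check is that of $A$. An upward step ends at a vertex with a single lower neighbour, so it can only be followed by another upward step. There is thus no twisted cycle, and the properad is Koszul.

For instance, take $f:V^{\otimes n}\to V^{\otimes m}$ and $g:V^{\otimes m}\to V^{\otimes n}$, with $m\neq n$ and relations $fg=gf=0$. Both this properad and its dual have basis elements of arbitrarily large genus.

**7.6. Three counterexamples.** All generators below are without symmetry.

*A monomial properad which is not Koszul.* Take $\mu$ and $\Delta$ with the single relation $(\mu\otimes1)(1\otimes\Delta)=0$. This forbidden pattern and the allowed pattern $(1\otimes\mu)(\Delta\otimes1)$ form a closed walk in $\mathcal T$. By Theorem 6.3, there is homology in degree $3$ and weight $4$. It is carried by the necklace
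$$a\otimes b\longmapsto\mu(a'',b')\otimes\mu(b'',a').$$
The dioperad with the same presentation is Koszul, by Proposition 2.5 applied to trees.

*Coproducts do not preserve the Koszul property.* Let $x$ have two inputs and two outputs, and forbid all its two-vertex patterns. This properad is Koszul, and so is the free properad on a unary generator $\theta$. In their coproduct, one can walk down from $x$ to $\theta$, down from $\theta$ to $x$, and up a single edge from $x$ to $x$. By Theorem 6.3, the coproduct is not Koszul.

*Theorem 3.7 fails without condition 3.* Take two products $\mu,\nu$ and two coproducts $\Delta,\nabla$, with the single rewriting rule $(\mu\otimes1)(1\otimes\Delta)=\nabla\nu$. Condition 1 holds if we count the vertices $\nu$. No three-vertex monomial has two non-admissible links, so independence holds in weights 2 and 3.

The necklace above has two disjoint non-admissible links. Rewriting either of them creates a longer directed path between the vertices of the other, which then ceases to be a link. We obtain two monomials with only admissible links which are equal in the properad. They are distinct, since the remaining vertex $\Delta$ receives the leg $a$ in one and the leg $b$ in the other. Such interference between disjoint rewritings was observed for string diagrams in [BGKSZ].
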